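\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BA}{\mathrm{BA}_d}

\begin{document}
\title[Overlapping and self-affine random fractals]{Diophantine approximation on overlapping and self-affine random fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^d$ be a Galton-Watson fractal whose IFS has an attractor that lies in no hyperplane. For similarities with arbitrary overlaps, we show that almost surely, if nonempty, $E$ meets every hyperplane absolute winning set in full Hausdorff dimension. This removes the open set condition from a theorem of Dayan. Unless $E$ is porous, it even meets every winning set of Schmidt's game in full dimension.

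For affine maps these statements fail. We prove nevertheless that the badly approximable vectors in $E$ have positive dimension for every affine IFS, with an explicit lower bound. They have full dimension for Bara\'nski sponges, for maps with a common linear part, and for strongly irreducible planar systems with exponential separation. The main tool is a Margulis function on the space of ellipsoids.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The set $\BA$ and winning sets}
The set of \emph{badly approximable vectors} is
\[
\BA=\Big\{x\in\R^d:\ \inf_{z_0\in\N,\ z'\in\Z^d} z_0^{1/d}\|z_0x-z'\|>0\Big\}.
\]
Its intersections with fractals are usually studied by means of games. In Schmidt's $(\alpha,\beta)$-game \cite{Sc}, Bob and Alice alternately choose nested closed balls, Bob first. Alice multiplies the radius by $\alpha$ and Bob by $\beta$. A set $S$ is \emph{$\alpha$-winning} if for every $\beta\in(0,1)$ Alice can force the limit point into $S$. This property persists when $\alpha$ decreases, and $S$ is \emph{winning} if it holds for some $\alpha$.

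The smaller class of \emph{hyperplane absolute winning (HAW)} sets was introduced in \cite{BFKRW}. To state what we need about it, call a compact set $D$ \emph{hyperplane diffuse} if there is $c>0$ such that, for all small $\xi$, all $x\in D$ and all affine hyperplanes $\mathcal L$, some point of $D\cap B(x,\xi)$ is at distance at least $c\xi$ from $\mathcal L$. Call $D$ \emph{Ahlfors-regular} if it carries a measure giving mass $\asymp\xi^s$ to these balls, for some $s>0$.

\begin{thm}[\cite{BFKRW}]\label{thm:BFKRW}
The class of HAW sets contains $\BA$ and is closed under countable intersections and $C^1$ diffeomorphisms. If $D$ is hyperplane diffuse and Ahlfors-regular, then $\dim_H(D\cap S)=\dim_HD$ for every HAW set $S$.
\end{thm}

\subsection{Random fractals}
Let $\Phi=\{\varphi_a\}_{a\in\Lambda}$ be a finite iterated function system (IFS) of invertible affine maps $\varphi_a(x)=A_ax+b_a$ with $\|A_a\|<1$. Let $\pi:\Lambda^\N\to\R^d$ be its coding map and $K=\pi(\Lambda^\N)$ its attractor. Let $W$ be a random subset of $\Lambda$ with
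\[
q_a:=\PP(a\in W)>0\ \text{ for all }a,\qquad \EE|W|>1 .
\]
Starting from the empty word, give each word its children according to an independent copy of $W$. This yields a Galton-Watson tree $T$, and $E=\pi(\partial T)$ is the associated \emph{Galton-Watson fractal (GWF)}. Fractal percolation is one example. The deterministic set $K$ is another, with $W=\Lambda$. We call $E$ \emph{non-planar} if $K$ lies in no affine hyperplane.

Dayan \cite[Theorem 1.6]{Da} proved the following for non-planar GWFs of similarities. Almost surely on nonextinction, $\dim_H(E\cap S)$ is bounded below by a positive constant, uniformly over HAW sets $S$. If $\Phi$ satisfies the open set condition (OSC), this dimension equals $\dim_HE$.

\subsection{Main results and applications}

\subsubsection{Similarities}
Our first result dispenses with separation.

\begin{thm}\label{thm:A}
Let $E$ be a non-planar GWF of an arbitrary similarity IFS. Almost surely on nonextinction, $E$ contains hyperplane diffuse Ahlfors-regular sets of dimension arbitrarily close to $\dim_HE$, and
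\[
\dim_H(E\cap S)=\dim_HE\qquad\text{for every HAW set }S.
\]
\end{thm}

Non-planarity is necessary, since the complement of a hyperplane is HAW. We also determine when HAW sets can be replaced by all winning sets. A set is \emph{porous} if, for some $c>0$, every ball of radius $\xi\le1$ contains a ball of radius $c\xi$ that misses it.

\begin{thm}\label{thm:B}
For a GWF $E$ of an arbitrary similarity IFS, exactly one of the following holds.
\begin{enumerate}
\item Almost surely $E$ is porous, and $\R^d\setminus E$ is winning.
\item Almost surely on nonextinction, $\dim_H(E\cap S)=\dim_HE>0$ for every winning set $S$.
\end{enumerate}
Supercritical fractal percolation satisfies (2).
\end{thm}

\subsubsection{Affine maps}
Neither part of Dayan's theorem extends to affine maps.

\begin{example}\label{ex}
The maps $(x,y)\mapsto(\frac x2,\frac y4)$ and $(x,y)\mapsto(\frac{x+1}2,\frac{2x+y+1}4)$ have the attractor $\{(x,x^2):0\le x\le1\}$. The complement of the parabola is a diffeomorphic image of the complement of a line, so it is HAW. It misses every GWF of this IFS.
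\end{example}

For $\BA$ itself, however, an extension is possible. Let $p$ be a positive probability vector on $\Lambda$, and let $(\omega_j)_{j\in\Z}$ be i.i.d.\ with law $p$. Write $\sigma_1\ge\dots\ge\sigma_d$ for singular values, and put
\[
\chi_k=-\lim_{j\to\infty}\tfrac1j\log\sigma_k(A_{\omega_1}\cdots A_{\omega_j}),\qquad\chi_{d+1}=\infty .
\]
Suppose $\chi_k<\chi_{k+1}$. By Oseledets' theorem, the orthogonal projection onto the first $k$ right singular vectors of $A_{\omega_{-j}}\cdots A_{\omega_0}$ converges almost surely to a projection $P_k$. With $H$ denoting Shannon entropy, set
\[
I_k=H(\omega_1)-H\big(\omega_1\,\big|\,P_k,\ P_k\pi(\omega_1\omega_2\dots)\big),\qquad h'=\sum_ap_a\log\frac{q_a}{p_a},
\]
and
\begin{equation}\label{eq:D}
D(p)=\sum_{k:\ \chi_k<\chi_{k+1}}\Big(\frac1{\chi_k}-\frac1{\chi_{k+1}}\Big)\min(h',I_k).
\end{equation}
Feng's Ledrappier-Young formula \cite[Theorem 1.3]{Fe} says that the dimension of the self-affine measure $\pi_*p^\N$ is the same sum with $I_k$ in place of $\min(h',I_k)$. In particular, it equals $D(p)$ when $W=\Lambda$.

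\begin{thm}\label{thm:C}
Let $E$ be a non-planar GWF of an arbitrary affine IFS. Let $S=\bigcap_{i\in\N}f_i(\BA)$, where the $f_i$ are invertible affine maps. Almost surely on nonextinction,
\[
\dim_H(E\cap S)\ge\sup_pD(p)>0 .
\]
\end{thm}

The theorem also applies to the iterates $\Phi^m=\{\varphi_w\}_{w\in\Lambda^m}$, which define the same random set.

\begin{thm}\label{thm:D}
In Theorem \ref{thm:C}, we have $\dim_H(E\cap S)=\dim_HE$ almost surely on nonextinction in each of the following cases.
\begin{enumerate}
\item The maps are similarities.
\item All the matrices $A_a$ are equal.
\item The $A_a$ are diagonal, and in each coordinate the distinct maps of $\R$ induced by $\Phi$ satisfy the OSC. This includes all Bara\'nski sponges.
\item The $A_a$ act strongly irreducibly and proximally on $\bigwedge^k\R^d$ for $1\le k<d$, and every self-affine measure with positive weights of every $\Phi^m$ has dimension equal to the minimum of $d$ and its Lyapunov dimension.
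\end{enumerate}
\end{thm}

For $d=2$, the second requirement in (4) follows from the first together with exponential separation \cite[Theorem 1.1]{HR}. See \cite{LPZ} for results of this kind in higher dimensions. No separation is assumed in (1) or (2).

We do not know whether $\dim_H(E\cap\BA)=\dim_HE$ for \emph{every} non-planar affine GWF. Note also that in the last two theorems $S$ is fixed before $E$ is sampled, whereas in the first two one event of full probability serves all $S$.

\subsubsection{Application to self-affine sets}
The choice $W=\Lambda$ gives the following.

\begin{cor}\label{cor}
Let $K$ be a self-affine set contained in no hyperplane. Then $\dim_H(K\cap\BA)$ is positive, and is at least the dimension of every self-affine measure on $K$ with positive weights. If $K$ is a Bara\'nski sponge, then $\dim_H(K\cap\BA)=\dim_HK$.
\end{cor}

\subsection{Known results}
Das, Fishman, Simmons and Urba\'nski \cite{DFSU1} proved that $\BA$ has full dimension in irreducible self-conformal sets with the OSC. Huang, Li, Wang and Yuan \cite{HLWY} removed the OSC, for all HAW sets, so the deterministic case of Theorem \ref{thm:A} is due to them. Like them, we use Falconer's idea \cite{Fa} of extracting separated cylinders at a single scale. The search for regular subtrees by an argument of Pakes-Dekking type \cite{PD} is taken from \cite{Da}. Our proof also gives the equality of the Hausdorff and box dimensions of $E$, which is known \cite{LW}.

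The closest work in the affine setting is \cite{DFSU2}. For Bara\'nski sponges that have distinguishable coordinates and satisfy an irreducibility condition, it bounds $\dim_H(K\cap\BA)$ below by the dynamical dimension. Two difficulties are pointed out there. Reducible sponges may have no hyperplane diffuse subsets, and the dynamical dimension may be smaller than the Hausdorff dimension \cite{DS}. Corollary \ref{cor} overcomes both. The dimensions of random sponges are studied in \cite{BF,BB}, and \eqref{eq:D} has the shape of the formula of Barral and Feng for Mandelbrot measures. We know of no earlier result on $\BA$ in general self-affine sets, random or not.

As Example \ref{ex} shows, the affine problem contains cases of Davenport's problem on badly approximable points on curves and manifolds. For that problem see \cite{BV,Be,BNY,DaS}. From Beresnevich, Nesharim and Yang \cite{BNY} we take the idea of carrying a whole family of conditions through the induction, in order to control tangencies with rational subspaces. Our implementation uses no smooth structure. It is a Margulis function in the style of Eskin, Margulis and Mozes \cite{EMM}.

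\subsection{Structure of the paper}
Section \ref{sec:GW} contains the probabilistic tools. Section \ref{sec:sim} proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:BA}, which is deterministic, constructs badly approximable vectors in self-affine sets. Section \ref{sec:gen} estimates their dimension and proves Theorems \ref{thm:C} and \ref{thm:D}.

\section{Galton-Watson processes}\label{sec:GW}

\subsection{Preliminaries}
For a word $w=w_1\dots w_j$ put $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_j}$ and $x_w=\varphi_w(0)$. Define $A_w$, $p_w$ and $q_w=\PP(w\in T)$ multiplicatively. We write $[w]$ for the cylinder of $w$, and $\omega|j$ for the prefix of length $j$ of $\omega$. Two words are \emph{incomparable} if neither is a prefix of the other. For $v\in T$ let $T^v=\{u:vu\in T\}$. The trees $T^v$ at incomparable vertices are independent copies of $T$.

Let $X$ be the closed unit ball. Conjugating by a homothety, we assume $\varphi_aX\subset X$ for all $a$. Then also $\varphi_a(2X)\subset2X$. Put $\rho=\max_a\|A_a\|$ and $\sigma=\min_a\sigma_d(A_a)$.

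We use the standard \emph{zero-one law} \cite[Proposition 2.6]{Da}: if $T$ has a measurable property with positive probability, then almost surely on nonextinction some $T^v$ has it. In particular, $\dim_HE$ is almost surely constant on nonextinction.

\subsection{A lemma of Pakes-Dekking type}

\begin{lem}\label{lem:prune}
Let each of $U$ and $\Gamma$ be a nonempty finite set of pairwise incomparable nonempty words. Let $\mathcal A$ be a family of subsets of $U$ that is closed under taking subsets. Suppose that, with probability at least $2\eta$, the tree $T$ contains an $m$-element member of $\mathcal A$, and that
\[
m':=m\,\eta^{|\Gamma|}\,\PP(\Gamma\subset T)\ge8 .
\]
Then almost surely on nonextinction there is a nonempty $G\subset T$ with the following property: for each $v\in G$ there is $A\in\mathcal A$ with $|A|\ge m'/2$ and $vA\Gamma\subset G$.
\end{lem}

\begin{proof}
Call every vertex of $T$ $0$-good. Call $v\in T$ $(j+1)$-good if, for some $A\in\mathcal A$ with $|A|\ge m'/2$, all words of $vA\Gamma$ are $j$-good. These properties become stronger as $j$ grows.

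Suppose that the root is $j$-good with probability at least $\eta$. Condition on $T\cap U$, and suppose it contains an $m$-element member of $\mathcal A$. The number of $u$ in that member for which all of $u\Gamma$ is $j$-good is binomial, with mean at least $m'$. By Chebyshev's inequality, it is at least $m'/2$ with probability at least $1-4/m'\ge1/2$. So the root is $(j+1)$-good with probability at least $\eta$.

Let $G$ be the set of vertices that are $j$-good for all $j$. It has the required property because $\mathcal A$ is finite, and it contains the root with probability at least $\eta$. Now apply the zero-one law.
\end{proof}

\subsection{Frostman measures}
The following notion reduces questions on $\dim_HE$ to deterministic ones.

\begin{defn}
Let $s>0$. A nonzero finite measure $\lambda$ on $\Lambda^\N$ is \emph{$s$-Frostman} if there is $C$ such that
\begin{equation}\label{eq:frost}
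\lambda\big([v]\cap\pi^{-1}B(y,\rho^N)\big)\le Cq_v\rho^{Ns}
\end{equation}
for all integers $N\ge0$, all words $v$ with $|v|\le N$, and all $y\in\R^d$.
\end{defn}

Balls in \eqref{eq:frost} are open. Multiplying their radius by a constant only changes $C$. Taking $N=|v|$ gives $\lambda[v]\le C'q_v\rho^{|v|s}$.

The proof of the next lemma adapts Howroyd's weighted covers \cite[Chapter 8]{Ma} and the second moment method on trees \cite{Ly}.

\begin{lem}\label{lem:frost}
\begin{enumerate}
\item If $\PP(\dim_HE>s)>0$, then an $s$-Frostman measure exists.
\item If an $s$-Frostman measure has support $Y$, and $0<s'<s$, then $\dim_H\pi(Y\cap\partial T)\ge s'$ with positive probability.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Give the open set $U=[v]\cap\pi^{-1}B(y,\rho^N)$, where $|v|\le N$, the cost $c(U)=q_v\rho^{Ns}$. For continuous $f$ on $\Lambda^\N$, let $\mathfrak p(f)$ be the infimum of $\sum_jt_jc(U_j)$ over finite families with $t_j\ge0$ and $f\le\sum_jt_j1_{U_j}$.

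Suppose $\mathfrak p(1)=0$, and take a sequence of such families for $f=1$ with summable costs. In each family keep the terms with $v_j\in T$. They give a weighted cover $1_E\le\sum t_j1_{B(y_j,\rho^{N_j})}$, and the expectation of $\sum t_j\rho^{N_js}$ is the cost of the family. Hence these random sums tend to $0$ almost surely. But when $\dim_HE>s$, the classical Frostman lemma bounds them away from $0$. So $\mathfrak p(1)>0$.

The functional $\mathfrak p$ is sublinear and vanishes on nonpositive functions. The Hahn-Banach and Riesz theorems give a positive measure $\lambda$ of mass $\mathfrak p(1)$ with $\int f\,d\lambda\le\mathfrak p(f)$ for all $f$. Thus $\lambda(U)\le c(U)$.

(2) Let $\omega\wedge\omega'$ denote the longest common prefix. Sum \eqref{eq:frost} over $v=\omega|j$ for $j\le N$, and the bound on $\lambda[\omega|j]$ over $j>N$. This gives
\[
\int_{\|\pi\omega'-\pi\omega\|<\rho^N}\frac{d\lambda(\omega')}{q_{\omega\wedge\omega'}}\le C(N+1)\rho^{Ns}.
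\]
The integral over all $\omega'$ is bounded in the same way. Hence
\[
\iint\frac{d\lambda(\omega)\,d\lambda(\omega')}{\|\pi\omega-\pi\omega'\|^{s'}q_{\omega\wedge\omega'}}<\infty .
\]
Put $\lambda_j=\sum_{w\in T,\,|w|=j}q_w^{-1}\lambda|_{[w]}$. Since $\PP(w,w'\in T)\le Cq_wq_{w'}/q_{w\wedge w'}$, the expected $s'$-energy of $\pi_*\lambda_j$ is bounded in $j$. So is the second moment of its mass, while its expected mass is constant. By the Paley-Zygmund and Markov inequalities, with positive probability there are infinitely many $j$ for which the mass is bounded below and the energy is bounded above. A weak limit along these $j$ is a nonzero measure on $Y\cap\partial T$ whose image has finite $s'$-energy.
\end{proof}

\section{The similarity case}\label{sec:sim}

\subsection{Strategy}
In this section $\varphi_w$ is a similarity of ratio $r_w$. Let $\delta$ be the essential supremum of the upper box dimension of $E$. If $E$ is non-planar, then $\delta>0$ by \cite[Theorem 1.6]{Da}.

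We alternate two kinds of steps. A long step produces about as many separated cylinders as $\delta$ allows. A short step places a fixed pattern inside each of them. The pattern lets Bob answer Alice's move, and its cost in dimension is negligible.

\subsection{Subtrees with a prescribed pattern}

\begin{lem}\label{lem:pattern}
Let $U_1,\dots,U_m$ be open sets such that, with positive probability, $E$ meets all of them. Then there are nonempty words $g_1,\dots,g_m$ with a common ratio such that $\varphi_{g_j}(2X)\subset U_j$ for all $j$, and $\PP(g_1,\dots,g_m\in T)>0$.
\end{lem}

\begin{proof}
On the given event, $T$ contains nonempty words $w_j$ of equal length with $\varphi_{w_j}(2X)\subset U_j$. By countability, some fixed choice of the $w_j$ lies in $T$ with positive probability. Extend the distinct words among them so that each letter occurs the same number of times in every extension. The extensions have equal ratios. They lie in $T$ with positive probability, since the trees $T^{w_j}$ at distinct $w_j$ are independent.
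\end{proof}

\begin{prop}\label{prop:tree}
Let $\Gamma$ be a nonempty finite set of words with common ratio $\vartheta<1$ and $\PP(\Gamma\subset T)>0$. Let $0<s<\delta$. There are $r\in(0,1)$ and an integer $M\ge(r\vartheta)^{-s}$ such that, almost surely on nonextinction, $T$ has a nonempty subset $G$ with the following property. For each $v\in G$ there are $M$ words $u$ with $r_u=r$ and $vu\Gamma\subset G$, whose points $x_u$ are $6r$-separated.
\end{prop}

\begin{proof}
Let $\Pi_k$ be the set of words of ratio at most $2^{-k}$ whose parent has ratio greater than $2^{-k}$. Let $N_k$ be the largest size of a subset of $T\cap\Pi_k$ whose points $x_u$ are $6\cdot2^{-k}$-separated. Then $E$ is covered by $N_k$ closed balls of radius $7\cdot2^{-k}$.

Fix $s'\in(s,\delta)$. With positive probability, $N_k\ge2^{ks'}$ infinitely often. By the Borel-Cantelli lemma, $\PP(N_k\ge2^{ks'})\ge k^{-2}$ for infinitely many $k$.

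Words in $\Pi_k$ have length $O(k)$, and the ratio of a word depends only on its letter counts. So at most $k^C$ ratios occur in $\Pi_k$. For the above values of $k$, there is therefore a ratio $r\asymp2^{-k}$ with the following property: with probability at least $k^{-C-2}$, the tree contains $m=\lceil2^{ks'}k^{-C}\rceil$ words of ratio $r$ with $6r$-separated points.

Distinct words of equal ratio are incomparable. Apply Lemma \ref{lem:prune} with $U=\{u:r_u=r\}$, with $\mathcal A$ the family of separated subsets, and with $2\eta=k^{-C-2}$. Here $m'\ge2^{ks'}k^{-O(1)}$, which exceeds $8(r\vartheta)^{-s}$ when $k$ is large.
\end{proof}

\subsection{Final step}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \cite[Proposition 3.13]{Da}, with positive probability $E$ contains $d+1$ affinely independent points. So there are open balls $U_0,\dots,U_d$ which $E$ meets simultaneously with positive probability, and whose closures are not all met by any one hyperplane. The closures are then disjoint. By compactness there is $c>0$ such that every hyperplane is at distance at least $c$ from one of these balls.

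Take $\Gamma=\{g_0,\dots,g_d\}$ from Lemma \ref{lem:pattern}, fix $s\in(0,\delta)$, and take $G$ from Proposition \ref{prop:tree}. Starting at any element of $G$, pass repeatedly from $v$ to the $M(d+1)$ words $vug$. The balls $\varphi_{vug}X$ lie in $\varphi_vX$, have radius $r\vartheta r_v$, and are separated by a fixed multiple of $r_v$. Their limit set $D\subset E$ is thus Ahlfors-regular, of dimension
\[
\frac{\log(M(d+1))}{\log(1/r\vartheta)}\ge s.
\]

Let $x\in D$, let $\xi$ be small, and let $\mathcal L$ be a hyperplane. Choose $v$ in the construction with $x\in\varphi_vX$ and $2r_v<\xi\le2r_v/(r\vartheta)$, and choose one of its words $u$. Some $\varphi_{vug}X$ is at distance at least $crr_v$ from $\mathcal L$. This ball meets $D$ and lies in $B(x,\xi)$. Hence $D$ is hyperplane diffuse.

By Theorem \ref{thm:BFKRW}, $\dim_H(E\cap S)\ge s$ for all HAW sets $S$. Let $s\nearrow\delta$ along a sequence, and recall that $\dim_HE\le\delta$ almost surely.
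\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider the following condition.
\begin{itemize}
\item[$(*)$] For each $\alpha>0$ there is a ball $B$, of some radius $\xi$, which with positive probability lies in the $\alpha\xi$-neighborhood of $E$.
\end{itemize}
Supercritical fractal percolation satisfies $(*)$, since with positive probability it meets every cube of a given generation.

Suppose $(*)$ fails for some $\alpha$. Almost surely, every ball with rational center and rational radius $\xi$ contains a point at distance at least $\alpha\xi$ from $E$. So $E$ is porous. Alice then wins for $\R^d\setminus E$, with a small enough first parameter, by moving into a hole once the radius is below $1$.

Suppose $(*)$ holds. Then $E$ is non-planar. Fix $\alpha\in(0,1/2)$ and $s\in(0,\delta)$. Take a closed ball $B$ of radius $\xi$ as in $(*)$, with $\alpha/4$ in place of $\alpha$. Since $E\subset X$, we have $B\subset2X$. Apply Lemma \ref{lem:pattern} to the balls of radius $\alpha\xi/4$ around a finite $\alpha\xi/4$-dense subset of $B$. We obtain $\Gamma$ such that every ball of radius $\alpha\xi$ inside $B$ contains $\varphi_g(2X)$ for some $g\in\Gamma$. Take $r$, $M$ and $G$ from Proposition \ref{prop:tree}.

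Let $S$ be $\alpha$-winning, and fix a winning strategy for Alice with $\beta=r\vartheta/\alpha$. Bob plays only balls $\varphi_{vu}B$, where $v\in G$ and $u$ is one of its $M$ words. Alice's answer contains $\varphi_{v'}(2X)$ for some $v'=vug\in G$. The $M$ balls $\varphi_{v'u'}B$ are then legal replies for Bob; in particular $\beta<1$. They are separated by at least $2rr_{v'}$.

The outcomes of all these plays form a Cantor set in $E\cap S$ of dimension $\log M/\log(1/r\vartheta)\ge s$. The almost sure event used here depends only on $\alpha$ and $s$. Letting $\alpha\searrow0$ and $s\nearrow\delta$ along sequences gives (2). The two alternatives clearly exclude each other.
\end{proof}

\section{Badly approximable vectors in self-affine sets}\label{sec:BA}

From now on $\Phi$ is an affine IFS whose attractor lies in no hyperplane. Fix $\ell$ so large that no hyperplane meets all the sets $\varphi_uX$, $u\in\Lambda^\ell$.

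\begin{defn}
A probability measure $\lambda$ on $\Lambda^\N$ is \emph{regular} if there are an integer $R\ge\ell$ and $c>0$ such that $\lambda[wu]\ge c\lambda[w]$ whenever $u\in\Lambda^\ell$ and $R$ divides $|w|+\ell$.
\end{defn}

Bernoulli measures with positive weights are regular. The aim of this section is the following.

\begin{prop}\label{prop:thin}
Let $\lambda$ be regular, let $\varepsilon>0$, and let $S=\bigcap_if_i(\BA)$ with $f_i$ invertible affine maps. There is a probability measure $\nu$ on $\Lambda^\N$ such that $\pi(\operatorname{supp}\nu)\subset S$ and
\[
\nu[w]\le2e^{\varepsilon|w|}\lambda[w]\qquad\text{for all words }w.
\]
\end{prop}

\subsection{Affine functions}

\begin{lem}\label{lem:aff}
Let $f,f_1,f_2$ be affine maps from $\R^d$ to Euclidean spaces.
\begin{enumerate}
\item For every word $u$, we have $\max_X\|f\|\le3\sigma^{-|u|}\max_{\varphi_uX}\|f\|$.
\item On any compact convex set, $\max\|f_1\|\cdot\max\|f_2\|\le14\max(\|f_1\|\,\|f_2\|)$.
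\item If $\lambda$ is regular, there are $\theta>0$ and $C_0$ with the following property. Let $f$ be real-valued with $\max_X|f|=1$. Let $R$ divide $|w|$, and let $w\omega$ have the law of $\lambda$ conditioned on $[w]$. Then $\EE|f(\pi\omega)|^{-\theta}\le C_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $\varphi_uX$ contains the ball of radius $\sigma^{|u|}$ about $x_u$. So the linear part of $f$ has norm at most $\sigma^{-|u|}\max_{\varphi_uX}\|f\|$. Also $X$ has diameter $2$.

(2) Normalize both maxima to be $1$, attained at $x_1$ and $x_2$. Put $x_3=\frac34x_1+\frac14x_2$. Then $\|f_1\|\ge1/2$ at both $x_1$ and $x_3$. Since $f_2(x_2)=4f_2(x_3)-3f_2(x_1)$, we have $\|f_2\|\ge1/7$ at one of these two points.

(3) By compactness and the choice of $\ell$, there is $c_0>0$ such that every $f$ with $\max_X|f|=1$ satisfies $|f|\ge c_0$ on some $\varphi_uX$, $u\in\Lambda^\ell$. Condition on $w'=\omega|(jR-\ell)$, and apply this and (1) to $f\circ\varphi_{w'}$. With conditional probability at least $c$, we have $|f|\ge c_0\sigma^{jR}/3$ on all of $\varphi_{\omega|jR}X$. Hence
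\[
\PP\big(|f(\pi\omega)|<c_0\sigma^{jR}/3\big)\le(1-c)^j\qquad(j\ge1).
\]
Any $\theta>0$ with $(1-c)\sigma^{-\theta R}<1$ works.
\end{proof}

\subsection{Heights of rational subspaces}
In the rest of this section $n=d+1$ and $\R^n=\R e_0\oplus\R^d$. Define the unimodular maps
\[
a_{t,x}(z_0,z')=\big(e^{-dt/n}z_0,\ e^{t/n}(z'-z_0x)\big).
\]
For a rational subspace $\Delta\subset\R^n$ of dimension $k$, let $v_\Delta$ be the wedge product of a basis of $\Delta\cap\Z^n$. Write $v_\Delta=e_0\wedge v'+v''$, with $v'\in\bigwedge^{k-1}\R^d$ and $v''\in\bigwedge^k\R^d$. If $v'\ne0$, it is decomposable and represents $\Delta\cap\R^d$. We have
\begin{equation}\label{eq:wedge}
a_{t,x}v_\Delta=e^{kt/n}\big(e^{-t}e_0\wedge v'+(v''-x\wedge v')\big),
\end{equation}
which is affine in $x$.

For an invertible affine map $g$ of $\R^d$ with linear part $A_g$, put
\[
t_g=-\log\|A_g\|,\qquad F_g(t,\Delta)=\max_{x\in gX}\|a_{t,x}v_\Delta\| .
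\]
Note that $F_g=1$ for $\Delta=\{0\}$ and for $\Delta=\R^n$. Covolumes in a lattice satisfy $d(\Delta_1\cap\Delta_2)\,d(\Delta_1+\Delta_2)\le d(\Delta_1)\,d(\Delta_2)$ \cite[Lemma 5.6]{EMM}. Together with Lemma \ref{lem:aff}(2), this gives
\begin{equation}\label{eq:submod}
F_g(t,\Delta_1\cap\Delta_2)\,F_g(t,\Delta_1+\Delta_2)\le14\,F_g(t,\Delta_1)\,F_g(t,\Delta_2).
\end{equation}

Let $\kappa=1/(4n^3)$, and let $b>0$ be a parameter. For integers $t\ge t_g$ and $1\le k=\dim\Delta\le n$, define the \emph{height}
\[
H_g(t,\Delta)=\frac{\exp\big(\kappa\tau(n-k)^2-bk(n-k)\big)}{F_g(t,\Delta)},\qquad\tau=t-t_g .
\]
Bounding all heights thus requires $F_g$ to grow exponentially at scales below the diameter of the ellipsoid $gX$. This is what keeps a thin ellipsoid from lying along a rational subspace.

For $1\le k\le d$ we have $F_g(t,\Delta)\ge e^{kt/n}\min(1,\sigma_d(A_g))$. This is clear from \eqref{eq:wedge} if $v'=0$. Otherwise, move $x$ from the center of $gX$ in the two senses of a direction orthogonal to $\Delta\cap\R^d$. As $\kappa n^2=1/(4n)$, these heights decay exponentially in $t$, uniformly in $\Delta$. So
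\[
H^*_g=\sup_{t,\Delta}H_g(t,\Delta)
\]
is finite. Taking $\Delta=\R^n$ shows that $H_g^*\ge1$.

The key point is that, for each $t$ and $k$, at most one subspace has height comparable to $H^*_g$.

\begin{lem}\label{lem:one}
If $\Delta_1\ne\Delta_2$ have the same dimension $k\in[1,d]$, then
\[
\min_iH_g(t,\Delta_i)\le4e^{-b/2-\kappa\tau}H^*_g .
\]
\end{lem}

\begin{proof}
Write $H_i=H_g(t,\Delta_i)$ and $F_i=F_g(t,\Delta_i)$. If $\Delta_1\cap\Delta_2$ has dimension $k-j\ge1$, then \eqref{eq:submod} gives
\[
H_1H_2\le14e^{-2j^2(\kappa\tau+b)}(H_g^*)^2,
\]
and we are done because $j\ge1$.

Assume now that $\Delta_1\cap\Delta_2=\{0\}$, and put $\Delta_+=\Delta_1+\Delta_2$. By the definition of the heights,
\begin{equation}\label{eq:HH}
H_1H_2=e^{\kappa\tau(n^2-2k^2)-2bk^2}\,\frac{F_g(t,\Delta_+)}{F_1F_2}\,H_g(t,\Delta_+).
\end{equation}
So \eqref{eq:submod} and $H_g^*\ge1$ give
\begin{equation}\label{eq:I}
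\min_iH_i\le4e^{\tau/(8n)-b}H^*_g .
\end{equation}
We claim that also
\begin{equation}\label{eq:II}
\min_iH_i\le3e^{-\tau/(4n)}H_g^* .
\end{equation}
The geometric mean of these two bounds proves the lemma, since $1/(16n)\ge\kappa$.

To prove \eqref{eq:II}, let $Y_i=e^{kt/n-t}\|v_i'\|$ be the norm of the first term of \eqref{eq:wedge} for $\Delta_i$.

\emph{Case 1: $Y_i\le e^{-\tau/2}F_i$ for some $i$.} Put $m=\lfloor\tau/2\rfloor$. Replacing $t$ by $t-m$ multiplies the first term of \eqref{eq:wedge} by $e^{m-km/n}$, and the second by $e^{-km/n}$. Hence $F_g(t-m,\Delta_i)\le\sqrt2\,e^{-m/n}F_i$. Since $t-m\ge t_g$, we obtain
\[
H_i\le\sqrt2\,e^{-m/n+\kappa n^2m}H_g(t-m,\Delta_i)\le\sqrt2\,e^{-3m/(4n)}H^*_g .
\]
This implies \eqref{eq:II}.

\emph{Case 2: $Y_i>e^{-\tau/2}F_i$ for both $i$.} Let $\mathbf e$ be a unit vector along the longest axis of $gX$. Evaluating \eqref{eq:wedge} at $x=g(0)\pm e^{-t_g}\mathbf e$ gives
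\[
F_i\ge e^\tau\,Y_i\,\|\mathbf e\wedge v_i'\|/\|v_i'\| .
\]
Thus $\|\mathbf e\wedge v_i'\|<e^{-\tau/2}\|v_i'\|$. It follows that $k\ge2$, and that $\Delta_i\cap\R^d$ contains a unit vector $u_i$ with $\|\mathbf e\wedge u_i\|\le e^{-\tau/2}$. So $\|u_1\wedge u_2\|\le2e^{-\tau/2}$.

The map $a_{t,x}$ acts on $\R^d$ as a scalar, so $u_i\in a_{t,x}\Delta_i$ for every $x$. By Hadamard's inequality,
\[
\|a_{t,x}(v_{\Delta_1}\wedge v_{\Delta_2})\|\le2e^{-\tau/2}\|a_{t,x}v_{\Delta_1}\|\,\|a_{t,x}v_{\Delta_2}\| .
\]
As $v_{\Delta_1}\wedge v_{\Delta_2}$ is a nonzero integer multiple of $v_{\Delta_+}$, we get $F_g(t,\Delta_+)\le2e^{-\tau/2}F_1F_2$. Now \eqref{eq:HH} gives $H_1H_2\le2e^{-\tau/4}H_g^*$. This implies \eqref{eq:II}, because $n\ge2$.
\end{proof}

\subsection{A Margulis function}
For $\theta>0$ define
\[
M(g)=\sum_{t\in\Z,\ t\ge t_g}\ \sum_{k=1}^d\ \max_{\dim\Delta=k}H_g(t,\Delta)^\theta .
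\]
The maxima are attained, because $\Z^n$ is discrete, and the sum is finite by the decay noted above. Also $(H_g^*)^\theta\le1+M(g)$.

\begin{lem}\label{lem:BA}
Suppose that $t_{g_j}$ increases to infinity with bounded gaps, and that $\sup_jM(g_j)<\infty$. Then any point $x\in\bigcap_jg_jX$ belongs to $\BA$.
\end{lem}

\begin{proof}
Put $t=\lceil t_{g_j}\rceil$. The term with this $t$ and $k=1$ bounds $F_{g_j}(t,\R z)$ from below, uniformly in $j$ and in primitive $z\in\Z^n$. For $x'\in g_jX$ we have $e^t\|x-x'\|\le2e$, so $\|a_{t,x'}z\|\le7\|a_{t,x}z\|$. Since the gaps are bounded, there is $c>0$ with $\|a_{t,x}z\|\ge2c$ for all real $t\ge0$ and all nonzero $z\in\Z^n$. We may assume $c\le1$. Given $z_0\ge1$, choose $t$ with $e^{-dt/n}z_0=c$. Then $\|z'-z_0x\|\ge c^{1+1/d}z_0^{-1/d}$.
\end{proof}

\begin{lem}\label{lem:drift}
For each $g$ there are countably many numbers $m_j\ge0$ with sum $M(g)$, and real affine functions $l_j$ with $\max_X|l_j|=1$, such that for all $N\ge1$, $u\in\Lambda^N$ and $y\in\varphi_uX$,
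\[
M(g\varphi_u)\le\rho^{\theta\kappa N}\sum_jm_j|l_j(y)|^{-\theta}+C_{N,\theta}\,e^{-\theta b/2}\big(1+M(g)\big).
\]
The constant $C_{N,\theta}$ does not depend on $g$ or $b$.
\end{lem}

\begin{proof}
Index by $j=(t,k)$. Let $\Delta_j$ attain the corresponding maximum in $M(g)$, and put $m_j=H_g(t,\Delta_j)^\theta$. Choose a unit vector $\zeta$ such that
\[
l_j(y)=\langle\zeta,\,a_{t,g(y)}v_{\Delta_j}\rangle\big/F_g(t,\Delta_j)
\]
has maximal modulus $1$ on $X$.

Let $g'=g\varphi_u$. Then $t_{g'}\ge t_g+N\log(1/\rho)$. So for $t\ge t_{g'}$ and $1\le\dim\Delta\le d$,
\[
H_{g'}(t,\Delta)\le\rho^{\kappa N}H_g(t,\Delta)\,\frac{F_g(t,\Delta)}{F_{g'}(t,\Delta)} .
\]
For $\Delta=\Delta_j$ the last fraction is at most $|l_j(y)|^{-1}$. For every other $\Delta$ of dimension $k$, Lemmas \ref{lem:aff}(1) and \ref{lem:one} give
\[
H_{g'}(t,\Delta)\le12\sigma^{-N}e^{-b/2-\kappa(t-t_g)}H_g^*.
\]
Raise both bounds to the power $\theta$, and sum over $t$ and $k$.
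\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
Take $\theta$ and $C_0$ from Lemma \ref{lem:aff}(3). Choose a multiple $N$ of $R$ with $2^{1/N}\le e^\varepsilon$ and $C_0\rho^{\theta\kappa N}\le1/8$. Then choose $b$ with $C_{N,\theta}e^{-\theta b/2}\le1/8$. Finally choose $\varepsilon_i>0$ with $\sum\varepsilon_i\le1$ and $\sum\varepsilon_iM(f_i^{-1})\le1$, and put
\[
m(w)=\sum_i\varepsilon_iM(f_i^{-1}\varphi_w).
\]
Thus $m(\emptyset)\le1$.

Suppose that $N$ divides $|w|$, that $\lambda[w]>0$, and that $m(w)\le1$. Let $w\omega$ have the law of $\lambda$ conditioned on $[w]$, and put $u=\omega|N$. Lemma \ref{lem:drift} with $y=\pi\omega$ gives
\[
\EE\,m(wu)\le\tfrac14m(w)+\tfrac18\le\tfrac38 .
\]
So $m(wu)\le1$ with probability at least $1/2$.

Define $\nu$ block by block: given $w$, choose the next $N$ letters $u$ according to $\lambda$, conditioned on $m(wu)\le1$. Then $\nu[w]\le2^{\lceil|w|/N\rceil}\lambda[w]$ for all $w$.

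Let $\omega\in\operatorname{supp}\nu$, fix $i$, and put $g_j=f_i^{-1}\varphi_{\omega|jN}$. Then $M(g_j)\le1/\varepsilon_i$, and $t_{g_{j+1}}-t_{g_j}$ lies between $N\log(1/\rho)$ and $N\log(1/\sigma)$. By Lemma \ref{lem:BA}, $f_i^{-1}(\pi\omega)\in\BA$.
\end{proof}

\section{The general case}\label{sec:gen}

We must show that the factor $e^{\varepsilon|w|}$ in Proposition \ref{prop:thin} costs little dimension. We do this first for Bernoulli measures, and then for suitably modified Frostman measures.

\subsection{Bernoulli measures}
Fix a positive probability vector $p$, and let $\omega$ have law $\mu=p^\N$. Call events indexed by $N$ \emph{negligible} if their probability decays exponentially in $N$. Let $P_k(w)$ be the orthogonal projection onto the first $k$ right singular vectors of $A_w$, with ties broken in any fixed way.

We use Hoeffding's inequality also for sums of a bounded function of a sliding window of fixed length. This case follows by splitting the sum into residue classes.

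\begin{lem}\label{lem:LD}
Let $\eta>0$.
\begin{enumerate}
\item Outside a negligible event, $|\log\sigma_k(A_{\omega|j})+j\chi_k|\le\eta N$ for all $k$ and all $j\le N$.
\item If $\chi_k<\chi_{k+1}$ and $L$ is large enough, then outside a negligible event
\[
\|P_k(\omega|j)-P_k(\omega_{j-L+1}\dots\omega_j)\|\le\eta
\]
for all but $\eta N$ values of $j\in[L,N]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is standard. It suffices to prove exponential deviation bounds for $\log\|\bigwedge^kA_{\omega|j}\|$. The upper bound follows from submultiplicativity over long blocks and Hoeffding's inequality.

For the lower bound, put the matrices $\bigwedge^kA_a$ in block triangular form with irreducible diagonal blocks. By \cite{FK}, one of these blocks, with matrices $B_a$ say, has the same top exponent. Also by \cite{FK}, $L^{-1}\EE\log\|\xi B_{\omega|L}\|$ tends to that exponent uniformly over unit row vectors $\xi$. Fix a large $L$, and apply Azuma's inequality to the increments of $\log\|\xi B_{\omega|jL}\|$.

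(2) We may assume $k<d$. Put $\gamma=\chi_{k+1}-\chi_k$ and $\bar\chi=\chi_1+\dots+\chi_k$. Let
\[
c_j=\log\|{\textstyle\bigwedge^k}A_{\omega|j}\|,\qquad B_j=A_{\omega_{j-L+1}}\cdots A_{\omega_j},
\]
\[
e_j=c_{j-L}+\log\|{\textstyle\bigwedge^k}B_j\|-c_j\ge0 .
\]
Let $\eta_1>0$. For large $L$ we have $\EE\log\|\bigwedge^kB_j\|\le L(\eta_1-\bar\chi)$. Moreover, the inequality
\begin{equation}\label{eq:gap}
\sigma_{k+1}(B_j)/\sigma_k(B_j)\le e^{-\gamma L/2}
\end{equation}
then fails with probability at most $\eta_1$.

Telescoping gives $\sum_{j=L}^N(c_j-c_{j-L})=Lc_N+O(L^2)$. By (1) and Hoeffding's inequality, outside a negligible event $\sum_je_j\le4\eta_1LN$, and \eqref{eq:gap} fails for at most $2\eta_1N$ indices. So for all but $(2+16/\gamma)\eta_1N$ indices, both \eqref{eq:gap} and $e_j\le\gamma L/4$ hold.

Fix such a $j$, and put $B=\bigwedge^kB_j$ and $C=\bigwedge^kA_{\omega|(j-L)}$. A top right singular vector of $CB$ has the form $B^TC^T\zeta/\|CB\|$ with $\|\zeta\|=1$. Its component orthogonal to the top right singular vector of $B$ has norm at most
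\[
\frac{\sigma_2(B)\|C\|}{\|CB\|}=\frac{\sigma_{k+1}(B_j)}{\sigma_k(B_j)}\,e^{e_j}\le e^{-\gamma L/4}.
\]
These two singular vectors represent the ranges of the two projections in (2). Take $\eta_1$ small and then $L$ large.
\end{proof}

\begin{prop}\label{prop:robust}
Let $0<s<D(p)$. There is $\varepsilon>0$ such that every probability measure $\nu$ with $\nu[w]\le2e^{\varepsilon|w|}p_w$ for all $w$ has an $s$-Frostman restriction.
\end{prop}

\begin{proof}
The idea is to guess the letters of a word, one at a time, from its approximate position in $\R^d$. If the guesses are good for many words, then few of these words can share a position.

Fix a small $\eta>0$. Constants implied in $O(\eta N)$ do not depend on $\eta$ or $N$. Below, $k$ always satisfies $\chi_k<\chi_{k+1}$.

\emph{Step 1: the guesses.} Let $Q^*(\cdot\,|P,z)$ be the conditional law of $\omega_1$ given $P_k=P$ and $P_k\pi\omega=z$. Then $I_k$ is the expectation of $\log(Q^*(\omega_1|P_k,P_k\pi\omega)/p_{\omega_1})$. Mix $Q^*$ with a small multiple of $p$, and approximate the result in measure by continuous functions. We obtain probability vectors $Q_k(\cdot\,|P,z)$, bounded below and uniformly continuous in $(P,z)$, such that
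\[
\psi_k(P,\omega)=\log\frac{Q_k(\omega_1|P,P\pi\omega)}{p_{\omega_1}}\qquad\text{satisfies}\qquad\EE\,\psi_k(P_k,\omega)\ge I_k-\eta .
\]

Given $N$, put $t=N\log(1/\rho)-2\eta N$. For $0\le j<N$, let $k(j)$ be the largest $k$ with $j\chi_k\le t$, and put $\iota(j)=I_{k(j)}$. For $v\in\Lambda^j$ and $y\in\R^d$, define
\[
Q_y(a|v)=Q_k\big(a\,\big|\,P_k(v),\,P_k(v)\varphi_v^{-1}(y)\big),\qquad k=k(j).
\]
If there is no such $k$, put $\iota(j)=0$ and $Q_y(a|v)=p_a$. We have $t/\chi_1<N$, and $h'>0$ because $D(p)>0$. Counting the indices with each value of $k(j)$ therefore gives
\begin{equation}\label{eq:count}
\sum_{j<N}\min(h',\iota(j))=tD(p)+O(1).
\end{equation}

\emph{Step 2: good words.} We claim that, outside a negligible event, $w=\omega|N$ satisfies the following for all its prefixes $v$ and all $y$ with $\|y-x_w\|\le2\rho^N$:
\begin{align}
p_v&\le q_v\,e^{-|v|h'+\eta N},\label{eq:g1}\\
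\prod_{j=|v|}^{N-1}Q_y(w_{j+1}\,|\,w_1\dots w_j)&\ge\frac{p_w}{p_v}\exp\Big(\sum_{j=|v|}^{N-1}\iota(j)-O(\eta N)\Big).\label{eq:g2}
\end{align}
The first bound is Hoeffding's inequality.

For the second, let $k=k(j)$ and $\omega^{(j)}=\omega_{j+1}\omega_{j+2}\dots$. Note that $\|P_k(v)A_v^{-1}\|=1/\sigma_k(A_v)$ for every word $v$. By Lemma \ref{lem:LD}(1),
\[
\big\|P_k(\omega|j)\big(\varphi_{\omega|j}^{-1}(y)-\pi\omega^{(j)}\big)\big\|\le\frac{3\rho^N}{\sigma_k(A_{\omega|j})}\le3e^{-\eta N}.
\]
Hence the logarithm of the $j$th factor divided by $p_{w_{j+1}}$ equals $\psi_k(P_k(\omega|j),\omega^{(j)})+o(1)$, uniformly in $j$ and $y$.

Now take $L$ large. Replace $P_k(\omega|j)$ by $P_k(\omega_{j-L+1}\dots\omega_j)$, and replace the letters of $\omega^{(j)}$ after the first $L$ by a fixed tail. The function $\psi_k$ is bounded and uniformly continuous. So Lemma \ref{lem:LD}(2), used with a sufficiently small parameter, shows that the absolute errors add up to $O(\eta N)$.

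The new terms depend on sliding windows of length $2L$. Their expectation is at least $I_k-2\eta$ for large $L$, by the definition of $P_k$. Hoeffding's inequality, with a union bound over all intervals of indices, proves \eqref{eq:g2}.

\emph{Step 3: counting.} Let $G_N\subset\Lambda^N$ be the set of words satisfying \eqref{eq:g1} and \eqref{eq:g2}. Its complement has $\mu$-measure at most $Ce^{-cN}$, where $c=c(\eta)>0$.

For fixed $v$ and $y$, the left side of \eqref{eq:g2} sums to $1$ over all $w\in\Lambda^N$ extending $v$. Sum only over those $w\in G_N$ with $\|x_w-y\|\le2\rho^N$. By \eqref{eq:g2}, \eqref{eq:g1} and \eqref{eq:count},
\[
\sum p_w\le q_v\exp\Big(-|v|h'-\sum_{j=|v|}^{N-1}\iota(j)+O(\eta N)\Big)\le Cq_v\,\rho^{ND(p)}e^{O(\eta N)} .
\]

Choose $\eta$ small in terms of $D(p)-s$, and then $\varepsilon<\min(\eta,c)$. We have $\nu\{\omega:\omega|N\notin G_N\}\le2Ce^{(\varepsilon-c)N}$, which is summable. So for some $N_0$, the set $\{\omega:\omega|N\in G_N\text{ for all }N\ge N_0\}$ has positive $\nu$-measure. By the last display, the restriction of $\nu$ to this set satisfies \eqref{eq:frost}.
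\end{proof}

\subsection{Making a Frostman measure regular}

\begin{lem}\label{lem:reg}
In cases (2) and (3) of Theorem \ref{thm:D}, if an $s$-Frostman measure exists and $0<s'<s$, then a regular $s'$-Frostman measure exists.
\end{lem}

\begin{proof}
Let $\omega$ have the law of the normalized $s$-Frostman measure. Fix a large $R$. Let $J\subset\N$ consist of the last $\ell$ positions of each successive block of $R$ positions. Form a sequence $\omega'$ whose letters in $J$ are uniform, independent, and independent of $\omega$. In case (2), let its other letters be those of $\omega$ at the same positions. In case (3), fill the other positions with all the letters of $\omega$, in order. The law $\lambda'$ of $\omega'$ is regular.

Write $\Theta$ for any quantity at most $C^{N/R+1}$, with $C$ independent of $N$ and $R$. Let $|v|\le N$. We claim that the event $\{\omega'\in[v],\ \pi\omega'\in B(y,\rho^N)\}$ is covered by $\Theta$ events of the form
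\[
\{\omega\in[v^\circ],\ \pi\omega\in B(y^\circ,\Theta\rho^N)\},\qquad|v^\circ|\le N,\quad q_{v^\circ}\le\Theta q_v .
\]

In case (2), let $A$ be the common matrix. Specify the letters of $\omega$ and $\omega'$ in $J\cap[1,N]$, which can be done in $\Theta$ ways. This determines $v^\circ=\omega|\,|v|$, which differs from $v$ in $O(N/R+1)$ places. It also determines
\[
x_{\omega'|N}-x_{\omega|N}=\sum_{j\in J,\ j\le N}A^{j-1}(b_{\omega'_j}-b_{\omega_j}).
\]
So it locates $\pi\omega$ to within $3\rho^N$.

In case (3), obtain $v^\circ$ by deleting from $v$ the positions in $J$. Fix a coordinate. Follow the one-dimensional maps induced by $\omega'$ in that coordinate until the product of their ratios is first at most $\rho^N$. This takes at most $N$ steps. By the OSC, the condition $\pi\omega'\in B(y,\rho^N)$ leaves only boundedly many possibilities for this string of maps. Deleting the positions in $J$ gives an initial string for $\omega$, of ratio at most $\Theta\rho^N$. So this coordinate of $\pi\omega$ lies in one of boundedly many intervals of length $\Theta\rho^N$. Doing this in each coordinate proves the claim.

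Apply \eqref{eq:frost} with $N-O(N/R+1)$ in place of $N$, truncating $v^\circ$ if necessary. We obtain
\[
\lambda'\big([v]\cap\pi^{-1}B(y,\rho^N)\big)\le\Theta\,q_v\rho^{Ns}.
\]
For large $R$ this is the required estimate.
\end{proof}

\subsection{Final step}
Let $\mathcal S$ be the class of countable intersections of invertible affine images of $\BA$.

\begin{lem}\label{lem:crit}
Suppose that for each $S\in\mathcal S$ there is an $s$-Frostman measure whose support is mapped into $S$ by $\pi$. Then for each $S\in\mathcal S$, almost surely on nonextinction, $\dim_H(E\cap S)\ge s$.
\end{lem}

\begin{proof}
Apply the hypothesis to $\bigcap_w\varphi_w^{-1}S\in\mathcal S$, and let $Y$ be the support of the resulting measure. Let $0<s'<s$. By Lemma \ref{lem:frost}(2) and the zero-one law, almost surely on nonextinction some $v\in T$ has $\dim_H\pi(Y\cap\partial T^v)\ge s'$. The image of this set under $\varphi_v$ lies in $E\cap S$.
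\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $0<s<D(p)$, and take $\varepsilon$ from Proposition \ref{prop:robust}. Proposition \ref{prop:thin}, applied to the regular measure $p^\N$, then verifies the hypothesis of Lemma \ref{lem:crit}. This proves the lower bound.

For positivity, take $p_a=q_a/\EE|W|$. Then $h'=\log\EE|W|>0$, and $D(p)\ge\min(h',I_d)/\chi_d$. If $I_d=0$, then $\pi\omega$ is independent of $\omega_1$, so $\pi_*p^\N$ is invariant under each contraction $\varphi_a$. Its support $K$ is then a single point, contrary to non-planarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Case (1) follows from Theorems \ref{thm:BFKRW} and \ref{thm:A}. In the other cases, let $s>0$ be smaller than the almost sure value of $\dim_HE$ on nonextinction. It suffices to show that $\dim_H(E\cap S)\ge s$.

\emph{Cases (2) and (3).} By Lemmas \ref{lem:frost}(1) and \ref{lem:reg}, there is a regular $s'$-Frostman measure $\lambda$ with $s'>s$. Take $\nu$ from Proposition \ref{prop:thin}. The set $[v]\cap\pi^{-1}B(y,\rho^N)$ is covered by cylinders of length $N$ that lie in $[v]\cap\pi^{-1}B(y,3\rho^N)$. So its $\nu$-measure is at most $Ce^{\varepsilon N}q_v\rho^{Ns'}$. For small $\varepsilon$ the measure $\nu$ is thus $s$-Frostman, and Lemma \ref{lem:crit} applies.

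\emph{Case (4).} We first compute $D(p)$ for a positive vector $p$ on an iterate. Put $\bar\chi_k=\chi_1+\dots+\chi_k$, and let $h$ be the entropy of $p$. By \cite[Theorem 1.4]{Fe}, the increment of $I_k$ at each Lyapunov exponent, divided by that exponent, is the dimension of a measure on an affine space whose dimension is the multiplicity of the exponent. Hence $I_k\le\min(h,\bar\chi_k)$.

The minimum of $d$ and the Lyapunov dimension equals
\[
\sum_k\Big(\frac1{\chi_k}-\frac1{\chi_{k+1}}\Big)\min(h,\bar\chi_k).
\]
So Feng's formula and our hypothesis force $I_k=\min(h,\bar\chi_k)$ whenever $\chi_k<\chi_{k+1}$. Since $h'\le h$, it follows that $D(p)>s$ as soon as
\begin{equation}\label{eq:goal}
h'>(k+1-s)\bar\chi_k+(s-k)\bar\chi_{k+1},\qquad k=\lfloor s\rfloor .
\end{equation}
By Theorem \ref{thm:C}, it remains to find $p$ satisfying \eqref{eq:goal}.

Let $V^s(A)=\|\bigwedge^kA\|^{k+1-s}\|\bigwedge^{k+1}A\|^{s-k}$ be the singular value function, and put
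\[
Z_N=\sum_{|w|=N}q_wV^s(A_w).
\]
This sequence is submultiplicative, so $Z_N\ge e^{N\mathcal P}$, where $\mathcal P=\lim N^{-1}\log Z_N$. We have $\mathcal P>0$. Otherwise the corresponding sums for any $s'>s$ would tend to $0$. The usual covering of the ellipsoids $\varphi_wX$, $w\in T$, by balls would then give $\dim_HE\le s$ almost surely.

Fix $\eta>0$, and let $u$ be uniform in $\Lambda^m$. For $1\le j<d$ and a unit row vector $\xi\in\bigwedge^j\R^d$, the law of the direction of $\xi\bigwedge^jA_u$ converges as $m\to\infty$, uniformly in $\xi$, to a measure that gives no mass to hyperplanes \cite[Chapter III]{BL}. So we may fix $m$ and $c>0$ such that, for all unit vectors $\xi$ and $\zeta$,
\[
\PP\Big(|\langle\xi{\textstyle\bigwedge^j}A_u,\zeta\rangle|<c\,\|\xi{\textstyle\bigwedge^j}A_u\|\Big)\le\eta .
\]

Define $p$ on $\Lambda^{m+N}$ by $p_{uw}=|\Lambda|^{-m}q_wV^s(A_w)/Z_N$, so that $u$ and $w$ are independent. Take for $\zeta$ a top left singular vector of $\bigwedge^jA_w$. On the exceptional event, use the trivial bound $\|\xi\bigwedge^jA_{uw}\|\ge\sigma^{d(m+N)}$. Uniformly in $\xi$, we obtain
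\[
\EE\log\|\xi{\textstyle\bigwedge^j}A_{uw}\|\ge\EE\log\|{\textstyle\bigwedge^j}A_w\|-C\eta N-C_\eta ,
\]
where $C$ does not depend on $\eta$ or $N$. By iteration, the right side is a lower bound for $-\bar\chi_j$. This is also true, trivially, for $j=0$ and $j=d$.

On the other hand, $h'\ge\log Z_N-\EE\log V^s(A_w)-C_\eta$. Thus the left side of \eqref{eq:goal} exceeds the right side by at least $N\mathcal P-C\eta N-2C_\eta$. This is positive when $\eta$ is small and $N$ is large.
\end{proof}

\end{document}
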